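# A short proof of the sharp bound on the Fano index of canonical weighted projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Liu proved that a well-formed weighted projective space of dimension $n$ with canonical singularities has Fano index at most $(s_n-1)(2s_n-3)$, where $s_n$ is the $n$-th Sylvester number. We give a short proof for all $n\ge2$. Beyond the standard toric dictionary, it uses only Minkowski's convex body theorem and the AM–GM inequality. It also shows that the extremal space is unique, as Liu conjectured.

## 1. Introduction

Put $y_1=1$, $y_{j+1}=y_j(y_j+1)$ and $s_j=y_j+1$. Then $(s_j)=(2,3,7,43,\dots)$ is Sylvester's sequence, and
$$s_1\cdots s_{j}=y_{j+1},\qquad \frac1{s_1}+\dots+\frac1{s_j}=1-\frac1{y_{j+1}},\qquad y_j\ge j .$$
The Fano index of a Fano variety $X$ is the largest integer $q$ such that $-K_X\sim_{\mathbb Q}qD$ for some Weil divisor $D$. For a well-formed weighted projective space it is the sum of the weights.

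**Theorem.** *Let $X$ be a well-formed weighted projective space of dimension $n\ge2$ with canonical singularities and Fano index $q$. Then*
$$q\le y_n(2y_n-1).$$
*If equality holds, then $X=\mathbb P(q/s_1,\dots,q/s_{n-1},\,y_n,\,y_n-1)$, up to the order of the weights.*

The restriction $n\ge 2$ is necessary, since $\mathbb P^1$ has index $2$.

### Previous results

The volume bound of Averkov, Krümpelmann and Nill [AKN, Theorem 2.2] gives $q\le 2y_n^2$ for $n\ge3$. Wang [W, Theorem 3.2] showed that the space in the Theorem is well-formed and canonical, with index $y_n(2y_n-1)$. Wang also conjectured that this is the largest index of any canonical Fano $n$-fold. That conjecture is known for $n=2$ [W] and $n=3$ [JL]. For weighted projective spaces of dimensions $3$ and $4$, the bound follows from Kasprzyk's computer classifications [K1, K2].

The inequality in the Theorem is due to Liu [L, Theorem 1.2]. Liu's proof, written for $n\ge4$, is the only earlier one I know in general dimension. It uses:

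- inequalities of Averkov [A] and Pikhurko [P];
- the volume bound, the barycentric coordinate bounds and the optimization results of [AKN];
- Kasprzyk's age criterion.

It first shows that the two smallest weights of a counterexample both equal $y_n$. It then bounds each other weight by a case analysis with perturbed Sylvester vectors, and ends with an age computation. The equality statement is left as a conjecture [L, Remark 4.10(1)].

### What is new

The proof below rests on two observations.

1. Averkov's product–sum inequality can be strengthened by a greatest common divisor (Lemma 1). The strengthened form contains the needed case of Pikhurko's inequality. It also handles two equal weights in one line, which is the case that takes the most work in [L].
2. If the two smallest weights $a_n,a_{n+1}$ are replaced by the single number $a_n+a_{n+1}+1$, then one elementary inequality (Lemma 2) gives the sharp bound directly.

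No result of [A], [P], [AKN] or [L] is assumed, and no classification is used. The uniqueness statement in all dimensions is also new. It comes from the equality case of AM–GM.

The methods behind the two lemmas are known. Lemma 1 is proved by running the argument of Hensley [H] and Averkov [A] in a finer lattice. Lemma 2 is a form of the majorization idea used by Soundararajan [S] for Egyptian fractions. Close relatives are [AKN, Lemma 4.5] and [L, Lemma 2.11]. The estimate (4) below is known from [AKN], and we reprove it.

### Setting

Let $X=\mathbb P(a_1,\dots,a_{n+1})$ be as in the Theorem, and write
$$a_1\ge\dots\ge a_{n+1},\qquad q=\sum_i a_i,\qquad \beta_i=a_i/q .$$
We recall the standard toric description (see [CLS], in particular §11.4). Let $v_1,\dots,v_{n+1}$ be the images of the standard basis in the lattice $N=\mathbb Z^{n+1}/\mathbb Z(a_1,\dots,a_{n+1})$. They are the primitive ray generators of the fan of $X$. Any $n$ of them are linearly independent, and $\sum\beta_iv_i=0$.

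A primitive lattice point $\sum_{i\ne k}c_iv_i$ with all $c_i\ge0$ defines a divisor over $X$ of discrepancy $\sum c_i-1$. Since $X$ is canonical, it follows that

> the origin is the only lattice point in the interior of the simplex $S=\operatorname{conv}(v_1,\dots,v_{n+1})$.

We use only this property and $\gcd(a_1,\dots,a_{n+1})=1$.

## 2. Two lemmas

We use Minkowski's theorem in the following form. If an open convex set $K=-K\subset\mathbb R^d$ contains no nonzero point of a full-rank lattice $L$, then $\operatorname{vol}K\le 2^d\operatorname{covol}L$.

**Lemma 1.** *Let $\{1,\dots,n+1\}=I\sqcup J$ with $I,J$ nonempty, and let $g=\gcd(a_j:j\in J)$. Then*
$$g\prod_{i\in I}\beta_i\le\sum_{j\in J}\beta_j .$$

*Proof.* Put $t=\sum_{j\in J}\beta_j$, $u=(a_i/g)_{i\in I}$ and $L=\mathbb Z^I+\mathbb Zu\subset\mathbb R^I$. Since the weights have no common factor, $u$ has order $g$ modulo $\mathbb Z^I$. So $L$ has covolume $1/g$. The injective linear map $z\mapsto\sum_{i\in I}z_iv_i$ sends $L$ into $N$, because it sends $u$ to $-\sum_{j\in J}(a_j/g)v_j$.

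Write $\sigma(z)=\sum_{i\in I}z_i$, and let
$$K=\{z\in\mathbb R^I:\ |z_i-\sigma(z)\beta_i|<\beta_i\ \text{ for all } i\in I\}.$$
The linear map $z\mapsto(z_i-\sigma(z)\beta_i)_{i\in I}$ is the identity on $\ker\sigma$ and multiplies $\sigma$ by $t$, so its determinant is $t$. Hence $\operatorname{vol}K=2^{|I|}t^{-1}\prod_{i\in I}\beta_i$. By Minkowski's theorem, it suffices to show that $K\cap L=\{0\}$.

Let $z\in K\cap L$. Replacing $z$ by $-z$ if necessary, assume $\sigma=\sigma(z)\le0$. Adding $(1-\sigma)\sum_{i=1}^{n+1}\beta_iv_i=0$ gives
$$\sum_{i\in I}z_iv_i=\sum_{i\in I}(\beta_i+z_i-\sigma\beta_i)\,v_i+\sum_{j\in J}(1-\sigma)\beta_j\,v_j .$$
The coefficients on the right are positive and sum to $1$. So this lattice point is interior to $S$, and must be $0$. Thus $z=0$. ∎

Taking $J=\{m+1,\dots,n+1\}$, $J=\{n+1\}$ and $J=\{k,l\}$ in turn gives
$$\beta_1\cdots\beta_m\le\beta_{m+1}+\dots+\beta_{n+1}\qquad(1\le m\le n),\tag{1}$$
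$$\beta_1\cdots\beta_n\le 1/q,\tag{2}$$
$$\prod_{i\ne k,l}\beta_i\le 2/q\qquad\text{if } a_k=a_l \text{ and } k\ne l.\tag{3}$$
Here (1) is Averkov's inequality and (2) is Pikhurko's.

**Lemma 2.** *Let $x_1,\dots,x_m>0$. Suppose that, for each $1\le j<m$, any $j$ of these numbers have sum at most $1-1/y_{j+1}$. Then*
$$x_1+\dots+x_m\le 1-\frac1{y_m}+y_m\,x_1\cdots x_m .$$
*If equality holds, the numbers are, in some order, $1/s_1,\dots,1/s_{m-1}$ and $y_mx_1\cdots x_m$.*

*Proof.* Assume $x_1\ge\dots\ge x_m$. Put $\gamma_i=1/s_i$ for $i<m$ and $\gamma_m=y_mx_1\cdots x_m$, so that $\prod_i(\gamma_i/x_i)=1$. Let $D_j=\sum_{i\le j}(\gamma_i-x_i)$. By hypothesis, $D_j\ge0$ for $j<m$. AM–GM and summation by parts give
$$0\le\sum_{i=1}^m\Big(\frac{\gamma_i}{x_i}-1\Big)=\sum_{j=1}^{m-1}D_j\Big(\frac1{x_j}-\frac1{x_{j+1}}\Big)+\frac{D_m}{x_m}\le\frac{D_m}{x_m}.$$
So $D_m\ge0$, which is the claim. If $D_m=0$, then equality holds in AM–GM, so $x_i=\gamma_i$ for all $i$. ∎

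## 3. Proof of the bound

Write
$$y=y_n,\qquad B=a_n+a_{n+1},\qquad c=a_{n-1}.$$

**Step 1: tail sums.** We claim that
$$a_j+\dots+a_{n+1}\ge q/y_j\qquad(1\le j\le n+1).\tag{4}$$
This is trivial for $j=1$. Suppose it holds for all $j\le m$, where $m\le n$. Then Lemma 2 applies to $\beta_1,\dots,\beta_m$. With $t=\beta_{m+1}+\dots+\beta_{n+1}$, Lemma 2 and (1) give
$$1-t\le 1-1/y_m+y_mt .$$
That is, $t\ge1/y_{m+1}$, which completes the induction.

**Step 2: merging the two smallest weights.** We claim that
$$\beta_1\cdots\beta_{n-1}\,(B+1)\le2.\tag{5}$$
If $a_n>a_{n+1}$, then $B+1\le2a_n$, and (5) follows from (2). If $a_n=a_{n+1}$, it follows from (3), since $B+1\le q$.

**Step 3: the main estimate.** Assume for now that
$$(n-1)(c-1)\ge B+1.\tag{6}$$
We apply Lemma 2 to the $n$ numbers
$$\beta_1,\ \dots,\ \beta_{n-1},\ \frac{B+1}{q}.$$

To check the hypothesis, choose $j$ of them, where $1\le j<n$. If the last number is not chosen, their sum is at most $1-1/y_{j+1}$ by (4). If it is chosen, their sum is at most
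$$\beta_1+\dots+\beta_{j-1}+\frac{B+1}q=1-\frac{A-1}q,\qquad\text{where } A=a_j+\dots+a_{n-1}.$$
By (6),
$$y_j(A-1)\ge j(n-j)(c-1)\ge(n-1)(c-1)\ge B+1 .$$
Adding $A-1$ and using (4), we get $s_j(A-1)\ge A+B\ge q/y_j$. Thus $(A-1)/q\ge1/y_{j+1}$, as required.

The $n$ numbers have sum $1+1/q$, and by (5) their product is at most $2/q$. Lemma 2 therefore gives
$$1+\frac1q\le1-\frac1y+\frac{2y}q .\tag{7}$$
This is exactly $q\le y(2y-1)$.

**Step 4: condition (6) holds whenever $n\ge3$ and $q\ge y(2y-1)$.**

Suppose $n\ge4$. By (4), $2c\ge B\ge q/y\ge 2y-1\ge83$. In particular $c\ge4$, so
$$(n-1)(c-1)\ge3(c-1)\ge2c+1\ge B+1.$$

Suppose $n=3$. Then $q\ge66$, and (4) gives $3c\ge q/2$, so $c\ge11$. If (6) fails, then $(c-a_3)+(c-a_4)\le2$. Hence two of $a_2,a_3,a_4$ are equal, and the remaining one is at least $c-2\ge9$. Now (3) gives $9\beta_1\le2$, contradicting $\beta_1\ge1/4$.

Steps 3 and 4 prove the bound for $n\ge3$.

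**The case $n=2$.** Here $q=a_1+B$, and (5) reads $(a_1-2)(B-1)\le2$. Also $a_1\ge q/3$, and $B\ge q/2$ by (4). If $q\ge7$, then $a_1\ge3$ and $B\ge4$, a contradiction. So $q\le6=y_2(2y_2-1)$. ∎

**Remark.** The proof never used that the $v_i$ generate $N$. So for any $n$-dimensional lattice simplex, $n\ge2$, with exactly one interior lattice point, the least common denominator $q$ of the barycentric coordinates of that point is at most $y_n(2y_n-1)$.

In particular, the index bound holds for every $\mathbb Q$-factorial canonical toric Fano $n$-fold $X$ of Picard number one, which is [L, Corollary 1.3]. Indeed, sending the $i$-th invariant divisor to $a_i$ defines a homomorphism $\operatorname{Cl}(X)\to\mathbb Z$ that takes $-K_X$ to $q$. So the Fano index divides $q$.

## 4. The equality case

Suppose $q=y(2y-1)$. If $n=2$, then $q=6$ and $a_1\le3$ by (4). As the weights have no common factor, they are $(3,2,1)$.

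Let $n\ge3$. By Step 4, Step 3 applies, and (7) is an equality. So equality holds both in (5) and in Lemma 2.

Since $B+1<q$, the proof of (5) shows that equality there forces $B+1=2a_n$, that is, $a_{n+1}=a_n-1$. Equality in Lemma 2 then says that
$$(a_1,\dots,a_{n-1},2a_n)\quad\text{is a permutation of}\quad(q/s_1,\dots,q/s_{n-1},2y).\tag{8}$$
If $a_n=y$, we obtain the weights in the Theorem.

Otherwise $2y$ is one of $a_1,\dots,a_{n-1}$, so $c\le2y$. By (4),
$$6y\ge3c\ge q/y_{n-1}=s_{n-1}(2y-1).$$
This is impossible when $s_{n-1}\ge7$, so $n=3$. Now (8) forces the weights to be $(33,12,11,10)$. The relation $33v_1+12v_2+11v_3+10v_4=0$ gives
$$w:=3v_1+v_2+v_3+v_4=\tfrac1{12}(3v_1+v_3+2v_4).$$
Thus $w$ is a nonzero lattice point with $2w\in S$. It therefore lies in the interior of $S$, a contradiction. ∎
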